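\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T5]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,total={140mm,222mm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\vx}{\bm{x}}

\title{Strategic Location of Several Facilities with One Additional Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strategic $k$-facility location problem, $n$ agents report their positions, a \emph{mechanism} opens $k$ facilities, and each agent pays its distance to the closest one. The mechanism is \emph{truthful} if lying never lowers this distance. Deterministic truthful mechanisms face two classical barriers on the real line. For $k\geq3$, no anonymous mechanism has a finite approximation ratio. For $k=2$, the ratio for the sum of the distances is linear in $n$.

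Recent work shows that the problem with one facility becomes easier when the facility may be lifted into an additional dimension. We study whether lifting removes these barriers. It removes the first one entirely: for every $k$, we give a deterministic, anonymous and truthful mechanism whose ratio for the maximum distance depends only on $k$. For the sum of the distances, lifting makes the ratio finite but cannot make it constant: we prove a lower bound of $(n-k+1)^{1/3}/12$ for every $k\geq2$. For agents in $\RR^d$ and the maximum distance, we also obtain a ratio of $O(\sqrt d)$ with two facilities, and the optimal ratio $\sqrt2$ when $n=k+1$.
\end{abstract}

\section{Introduction}

Approximate mechanism design without money, initiated by Procaccia and Tennenholtz~\cite{PT}, measures the efficiency that must be given up to obtain truthful reports when payments are not available. Its standard example is facility location. Agents report points of a metric space, a public rule opens $k$ facilities, and every agent wants one of them to be close to its true position. The designer minimizes either the largest distance, called the \emph{egalitarian cost}, or the sum of the distances, called the \emph{utilitarian cost}.

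Deterministic mechanisms perform well for one facility on the line, and degrade sharply when facilities are added. With two facilities, opening them at the extreme reports has egalitarian ratio $2$ and utilitarian ratio $n-2$~\cite{PT}, and Fotakis and Tzamos~\cite{FT14} proved that $n-2$ cannot be improved. They also proved that for $k\geq3$, no deterministic anonymous truthful mechanism has a finite ratio, even with $k+1$ agents. The latter result applies to both objectives, since they are within a factor $n$ of each other.

Nguyễn, Perotin and Simon~\cite{NPS} and, independently, Gomes, Klumper, Sch\"afer and Schl\"oter~\cite{GKSS} recently showed that a mechanism can benefit from an output space $\OO$ larger than the space $\II$ of the agents. They lift a single facility above $\II$ by an amount that grows with the spread of the reports. An agent who exaggerates its position then attracts the facility horizontally, but loses at least as much vertically. For $\II=\RR$ and $\OO=\RR^2$, this lowers the deterministic egalitarian ratio from $2$ to $\sqrt2$. The benchmark is unchanged, since an optimal solution never needs to leave $\II$.

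The general question raised in~\cite{GKSS} is whether such an augmentation bypasses the classical lower bounds. To our knowledge, it has remained open for the two bounds of~\cite{FT14}. The closest result is due to Fullerton, Hu and Plaxton~\cite{FHP}. They achieve a constant utilitarian ratio with two facilities in the plane and agents on the line, but their mechanisms are only approximately truthful: a lie may reduce a cost by a constant factor. With exact truthfulness, is a finite ratio possible for three or more facilities? Is a constant utilitarian ratio possible for two?

In this paper, we answer the first question positively for every $k$, and the second one negatively. Both answers start from the identity behind the \emph{SD-lift} mechanism of~\cite{NPS}: an average of squared distances to several points is the squared distance to a single lifted point. For the upper bounds, we average two cost functions, which depend respectively on the reports to the left and to the right of an agent. For the lower bounds, we average an arbitrary mechanism over all translations and scalings, and show that the result behaves as a weighted SD-lift on the profiles we need.

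\subsection{Summary of contributions}

Our main result is the \emph{Two-sweep} mechanism. In each sweep, every report blocks an interval next to it, and the height of a facility is determined by the lengths of the blocked regions. A lie can only enlarge the regions that count against the liar, see Section~\ref{sec:line}.

\begin{theorem}\label{th:line}
Let $\II=\RR$, $\OO=\RR^2$ and $k\geq2$. For every $n$, there is a deterministic, anonymous and truthful $k$-facility mechanism with egalitarian ratio at most
\[
\gamma_k=2\sum_{i=0}^{k-2}\bigl(1+\sqrt{k-1}\bigr)^i
\]
and utilitarian ratio at most $n\gamma_k/2$.
\end{theorem}

We then show that a polynomial dependence on $n$ is unavoidable for the utilitarian cost. In particular, the relaxation of truthfulness in~\cite{FHP} is necessary. The bound does not assume anonymity, continuity or any invariance, see Section~\ref{sec:lb}.

\begin{theorem}\label{th:lb}
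Let $\II=\RR^d$, let $\OO\supseteq\II$ be any Euclidean space, and let $n>k\geq2$. Every deterministic truthful $k$-facility mechanism has utilitarian ratio at least $(n-k+1)^{1/3}/12$.
\end{theorem}

We finally consider agents in higher dimensions, see Section~\ref{sec:rd}. The first result applies blocked regions to each coordinate. The second one concerns $k+1$ agents, which is the case used for the impossibility result of~\cite{FT14}.

\begin{theorem}\label{th:two}
Let $\II=\RR^d$ and $\OO=\RR^{d+1}$. For every $n$, there is a deterministic truthful two-facility mechanism with egalitarian ratio at most $(4+2\sqrt2)\sqrt d$.
\end{theorem}

\begin{theorem}\label{th:pair}
Let $\II=\RR^d$, $\OO=\RR^{d+1}$ and $n=k+1$. The best egalitarian ratio of a deterministic truthful $k$-facility mechanism is exactly $\sqrt2$. The lower bound holds for every $n>k$.
\end{theorem}

We do not claim that the bounds of Theorems~\ref{th:line}, \ref{th:lb} and~\ref{th:two} are tight. We leave open the best dependence on $k$, the utilitarian exponent between $1/3$ and $1$, and the existence of a finite ratio when $d\geq2$, $k\geq3$ and $n>k+1$.

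\subsection{Related Work}

Without an additional dimension, randomization is the usual way around the barriers of~\cite{FT14}. For the utilitarian cost, Lu, Sun, Wang and Zhu~\cite{LSWZ} gave a randomized $4$-approximation for two facilities, along with the first linear deterministic lower bound. The factor $4$ was recently improved~\cite{MP}, and constant ratios were obtained for three facilities on the line~\cite{AMS,Jia}. For the egalitarian cost on the line, the randomized \emph{Equal Cost} mechanism~\cite{FT16} has ratio $2$ for every $k$. Randomized mechanisms for $n=k+1$ were studied in~\cite{EGTPS}. These mechanisms are truthful in expectation, whereas ours use no randomness.

With an additional dimension, the papers~\cite{NPS,GKSS} treat one facility. Our facilities are weighted versions of their lifted interval and lifted box, raised by a further amount, and the case $k=1$, $d=1$ of Theorem~\ref{th:pair} is due to them. Lifting more than one facility was introduced in~\cite{FHP}. Our lower bound uses three standard tools: a distant agent that occupies a facility~\cite{PT}, the envelope formula of mechanism design, and averaging over an amenable group, as in the Hunt--Stein argument in statistics. Invariance under translations and scalings is a hypothesis in the two-agent lower bound of~\cite{NPS}. Here it is obtained by averaging.

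\subsection{Preliminaries}

A $k$-facility mechanism $\M$ maps a profile $\vx=(x_1,\dots,x_n)\in\II^n$ to a nonempty set of at most $k$ points of $\OO$. All mechanisms below are deterministic. The cost of agent $i$ is the Euclidean distance $d(x_i,\M(\vx))$ to the closest facility. The mechanism is \emph{truthful} if
\[
d(x_i,\M(\vx))\leq d(x_i,\M(x_i',\vx_{-i}))\qquad\text{for all $\vx$, $i$ and $x_i'\in\II$},
\]
and \emph{anonymous} if permuting the reports does not change its output. For a given objective, $\OPT(\vx)$ is the best value achievable with $k$ facilities. The ratio of $\M$ is at most $\rho$ if its objective value is at most $\rho\cdot\OPT(\vx)$ on every profile.

Under a truthful mechanism, a group of agents with the same true location cannot gain by lying together, as one sees by changing their reports one at a time~\cite{LSWZ}.

Let $\II=\RR^d$ and $\OO=\RR^{d+1}$. The squared distance from $t\in\II$ to a facility $(c,h)$ with $h\geq0$ is $f(t)=\|t-c\|^2+h^2$. We call $f$ a \emph{parabola} with \emph{center} $c$, and we identify the facility with its parabola. Parabolas are exactly the nonnegative functions $f$ such that $f(t)-\|t\|^2$ is affine. This gives the form of the SD-lift identity of~\cite{NPS} used throughout the paper:
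\begin{equation}\label{eq:lift}
\text{a convex combination of parabolas is a parabola.}
\end{equation}

\section{Any number of facilities for agents on the line}\label{sec:line}

\subsection{Blocked regions}

A \emph{region} is a finite union $B\subseteq\RR$ of closed intervals that are bounded from below. Intervals may be single points or half-lines. For $t\in\RR$, let $\Phi_B(t)$ be the sum of the squared lengths of the connected components of $B\cap(-\infty,t]$. The function $\Phi_B$ follows a parabola on each component of $B$, and is constant between components. If $p\in B$ and $a$ is the left endpoint of its component, we denote this parabola by
\[
T_{B,p}(t)=(t-a)^2+\Phi_B(a).
\]

\begin{lemma}\label{lem:phi}
Let $B$ and $B'$ be regions, and let $|\cdot|$ denote the total length.
\begin{enumerate}
\item[(a)] $\Phi_B$ is nondecreasing, and $\Phi_B(t)\leq|B\cap(-\infty,t]|^2$.
\item[(b)] If $B\cap(-\infty,t)\subseteq B'$, then $\Phi_B(t)\leq\Phi_{B'}(t)$.
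\item[(c)] For $p\in B$, we have $T_{B,p}\geq\Phi_B$ on $\RR$, with equality on the component of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum of squares of nonnegative numbers is at most the square of their sum. Hence the sum of the squared lengths does not decrease when components are added, extended or merged, which gives (a) and (b). For (c), if $t\leq a$ then $\Phi_B(t)\leq\Phi_B(a)$. If $t\geq a$, then $\Phi_B(t)-\Phi_B(a)$ is the sum of the squared lengths of the components of $B\cap[a,t]$. This is at most $(t-a)^2$, with equality when $[a,t]\subseteq B$.
\end{proof}

\subsection{The \emph{Two-sweep} mechanism}

Let $X\subset\RR$ be the set of reported locations, and let $K=k-1$. The first sweep goes from left to right. Set $U_0=+\infty$ and define, for $j=1,\dots,k$,
\[
B_j=\bigcup_{x\in X}\Bigl[x,\;x+\sqrt{K\,U_{j-1}(x)}\Bigr],
\qquad U_j=\Phi_{B_j}.
\]
In particular, $B_1=[\min X,+\infty)$. Intuitively, $U_j(t)$ measures how hard it is to serve $t$ and all reports to its left with $j$ facilities.

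The second sweep is the mirror image of the first. Set $V_{k+1}=+\infty$ and define, for $j=k,\dots,1$,
\[
D_j=\bigcup_{x\in X}\Bigl[x-\sqrt{K\,V_{j+1}(x)},\;x\Bigr],
\]
and let $V_j(t)$ be the sum of the squared lengths of the components of $D_j\cap[t,+\infty)$. For $p\in D_j$, let $T^*_{D_j,p}(t)=(t-b)^2+V_j(b)$, where $b$ is the right endpoint of the component of $p$. The mirror image of Lemma~\ref{lem:phi} applies to these functions.

The two sweeps are combined with weights that depend on $j$:
\[
C_j=\frac{k-j}{K}\,U_j+\frac{j-1}{K}\,V_j .
\]
Each report $x$ is \emph{assigned} to the smallest index $j$ that minimizes $C_j(x)$. For every index $j$ with an assigned report, the mechanism takes the leftmost such report $p$ and opens the facility
\begin{equation}\label{eq:fj}
f_j=\frac{k-j}{K}\,T_{B_j,p}+\frac{j-1}{K}\,T^*_{D_j,p}.
\end{equation}
This is a parabola by~\eqref{eq:lift}. The mechanism is therefore deterministic and anonymous, and opens at most $k$ facilities. For $k=2$, it opens them at the extreme reports.

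We will see that a lie by an agent at $x$ cannot decrease any $C_j(x)$. The difficulty is that $C_j$ consists of many pieces, while only one facility is available for index $j$. The next lemma shows that all reports assigned to $j$ lie on the same piece. This is where the weights must vary with $j$.

\begin{lemma}\label{lem:onepiece}
Every opened facility $f_j$ satisfies $f_j\geq C_j$ on $\RR$, and $f_j(x)=C_j(x)$ for every report $x$ assigned to $j$.
\end{lemma}

\begin{proof}
The inequality follows from Lemma~\ref{lem:phi}(c). The equality is immediate for $j=1$, since $C_1=U_1$ and $B_1$ is connected. The case $j=k$ is symmetric. Assume now that $2\leq j\leq k-1$, and let $x<y$ be two reports assigned to $j$. By Lemma~\ref{lem:phi}(c), it suffices to prove that $[x,y]\subseteq B_j\cap D_j$.

We have $U_1\leq U_0$. Moreover, $U_i\leq U_{i-1}$ implies $B_{i+1}\subseteq B_i$, and thus $U_{i+1}\leq U_i$. By induction and symmetry,
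\begin{equation}\label{eq:nested}
B_{i+1}\subseteq B_i,\qquad U_{i+1}\leq U_i,\qquad V_i\leq V_{i+1}\qquad(1\leq i<k).
\end{equation}
The tie-breaking rule gives $C_j(x)<C_{j-1}(x)$. Using~\eqref{eq:nested} and $k-j+1\leq K$, we get
\[
(j-1)V_j(x)\leq K\,C_j(x)<K\,C_{j-1}(x)\leq K\,U_{j-1}(x)+(j-2)V_j(x).
\]
In the same way, $C_j(y)\leq C_{j+1}(y)$ and $j\leq K$ give
\[
(k-j)U_j(y)\leq K\,C_{j+1}(y)\leq(k-j-1)U_j(y)+K\,V_{j+1}(y).
\]
Therefore,
\begin{equation}\label{eq:pref}
V_j(x)<K\,U_{j-1}(x)\qquad\text{and}\qquad U_j(y)\leq K\,V_{j+1}(y).
\end{equation}

Let $p<q$ be consecutive points of $X\cap[x,y]$, and set
\[
g=q-p,\qquad \alpha=K\,U_{j-1}(p),\qquad \beta=K\,V_{j+1}(q).
\]
The region $B_j$ contains $[p,p+\sqrt\alpha]$, so $U_j(q)\geq\min(g^2,\alpha)$. Similarly, $V_j(p)\geq\min(g^2,\beta)$. The functions $U_i$ are nondecreasing and the functions $V_i$ are nonincreasing, so~\eqref{eq:pref} yields
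\begin{align*}
\alpha&\geq K\,U_{j-1}(x)>V_j(x)\geq V_j(p)\geq\min(g^2,\beta),\\
\beta&\geq K\,V_{j+1}(y)\geq U_j(y)\geq U_j(q)\geq\min(g^2,\alpha).
\end{align*}
If $\beta<g^2$, the first line gives $\alpha>\beta$, and the second line then gives $\beta>\beta$. Hence $\beta\geq g^2$, and the first line gives $\alpha>g^2$. This means that $[p,q]\subseteq B_j\cap D_j$. These intervals cover $[x,y]$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
We start with truthfulness. By Lemma~\ref{lem:onepiece},
\begin{equation}\label{eq:envelope}
d(t,\M(\vx))^2\geq\min_jC_j(t)\quad\text{for all $t\in\RR$, with equality for $t\in X$.}
\end{equation}
Consider an agent located at $x$ who reports $x'$, and use primes for the objects computed after this lie. We claim that $U_j\leq U_j'$ on $(-\infty,x]$ for every $j$. This holds for $j=0$. Assume it holds for $j-1$, and let $t\leq x$. The set $B_j\cap(-\infty,t)$ is covered by the intervals of the reports $y<t$. These reports belong to other agents, so they are still present after the lie. Their intervals are not shorter, since $U_{j-1}(y)\leq U'_{j-1}(y)$. Thus $B_j\cap(-\infty,t)\subseteq B_j'$, and Lemma~\ref{lem:phi}(b) proves the claim.

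By symmetry, $V_j(x)\leq V'_j(x)$, so $C_j(x)\leq C_j'(x)$ for every $j$. By~\eqref{eq:envelope}, the squared cost of the agent equals $\min_jC_j(x)$ before the lie, and is at least $\min_jC'_j(x)$ after it. The lie is therefore not profitable.

We now bound the egalitarian cost. Let $\ell=2\,\OPT$. An optimal solution partitions $X$ into consecutive blocks $S_1,\dots,S_k$ of width at most $\ell$, some of which may be empty. Define
\[
s_1=\ell,\qquad s_j=(1+\sqrt K)\,s_{j-1}+\ell .
\]
We prove by induction on $j$ that
\begin{equation}\label{eq:measure}
|B_j\cap(-\infty,x]|\leq s_j\qquad\text{for all }x\in S_1\cup\dots\cup S_j.
\end{equation}
If $S_1,\dots,S_{j-1}$ are empty, and in particular if $j=1$, this length is at most $x-\min X\leq\ell$. Otherwise, let $p$ be the largest report in these blocks. By~\eqref{eq:nested} and the induction hypothesis, $|B_j\cap(-\infty,p]|\leq s_{j-1}$. By Lemma~\ref{lem:phi}(a), every report $y\leq p$ satisfies $U_{j-1}(y)\leq s_{j-1}^2$, so its interval in $B_j$ does not extend beyond $p+\sqrt K s_{j-1}$. The intervals of the remaining reports meet $(-\infty,x]$ only inside the convex hull of $S_j$, which has length at most $\ell$. Adding these three lengths gives~\eqref{eq:measure}.

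For $x\in S_j$, we obtain $U_j(x)\leq s_j^2$ and, symmetrically, $V_j(x)\leq s_{k+1-j}^2$. The functions $U_k$ and $V_1$ have weight zero, so $C_j(x)\leq s_{k-1}^2$. By~\eqref{eq:envelope}, every agent has cost at most $s_{k-1}=\gamma_k\OPT$.

Finally, let $\sigma$ be the optimal utilitarian cost. In a solution achieving it, two agents served by the same facility are at distance at most $\sigma$. The optimal egalitarian cost is thus at most $\sigma/2$, and the utilitarian cost of the mechanism is at most $n\gamma_k\sigma/2$.
\end{proof}

\section{A polynomial lower bound for the utilitarian cost}\label{sec:lb}

The proof of Theorem~\ref{th:lb} considers two large groups at distance $1$, with two agents near their midpoint. A good two-facility mechanism must serve the groups, so these two agents pay about $1/2$. One of them may then report a very distant location, which leaves a single facility for everybody else. We show that this facility is attracted by the other middle agent, enough to make the lie profitable.

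It suffices to treat $\II=\RR$ and $\OO=\RR^2$. Indeed, we can restrict the reports to a line and replace each facility by $(c,h)$, where $c$ is its projection on the line and $h$ is its distance to the line. This preserves the costs and the optimum.

\subsection{Fallback mechanisms and their symmetrization}

The results of this subsection hold for both objectives. We first describe what the last agent can secure by reporting a distant location.

\begin{lemma}\label{lem:fallback}
Let $\M$ be a truthful mechanism for $n$ agents and $k\geq2$ facilities, with ratio at most $\rho$. There is a truthful mechanism $\N$ for $n-1$ agents and $k-1$ facilities, with ratio at most $\rho$, such that
\begin{equation}\label{eq:fallback}
d(z,\M(\vx,z))\leq d(z,\N(\vx))\qquad\text{for all }\vx\in\RR^{n-1},\ z\in\RR .
\end{equation}
\end{lemma}

We call any mechanism with these properties a \emph{fallback} of $\M$.

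\begin{proof}
Fix a free ultrafilter on $\mathbb N$. It allows us to take limits for all profiles simultaneously. Given $\vx\in\RR^{n-1}$, let $\sigma$ be its optimal cost with $k-1$ facilities. For every $D\in\mathbb N$, the solution $\M(\vx,D)$ costs at most $\rho\sigma$. List its facilities as a $k$-tuple, with repetitions if needed, ending with a facility closest to $D$. Take the limit of each entry along the ultrafilter, in the one-point compactification of the plane, and let $\N(\vx)$ be the set of finite limits.

The last entry is within $\rho\sigma$ of $D$, so it tends to infinity. Some entry has a finite limit, because agent~$1$ always has a facility within $\rho\sigma$. Thus $\N(\vx)$ has between $1$ and $k-1$ points, and
\[
d(z,\N(\vx))=\lim_D d(z,\M(\vx,D))\qquad\text{for every }z\in\RR .
\]
The truthfulness inequalities of the first $n-1$ agents and the bound $\rho\sigma$ pass to the limit. So does $d(z,\M(\vx,z))\leq d(z,\M(\vx,D))$, which gives~\eqref{eq:fallback}.
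\end{proof}

Now let $\N$ be a truthful single-facility mechanism for $m\geq2$ agents with ratio at most $\rho$, and let $f_{\vx}$ be the parabola it outputs on $\vx$. Let $G$ be the group of the maps $g(t)=s_gt+u_g$ with $s_g>0$. For $g\in G$ and any mechanism $\M$, the \emph{conjugate} $\M^g$ applies $g$ to the reports, runs $\M$, and replaces each facility $(c,h)$ by $(g^{-1}(c),h/s_g)$. Conjugation preserves truthfulness, the ratio and the fallback relation. The mechanism $\N^g$ outputs
\[
f^g_{\vx}(t)=s_g^{-2}f_{g(\vx)}(g(t)).
\]

The group $G$ is solvable, hence amenable~\cite{vN}. This means that there is a linear functional $\mu$ on the bounded real functions on $G$ such that $\mu(1)=1$, $\mu(\varphi)\geq0$ whenever $\varphi\geq0$, and $\mu(g\mapsto\varphi(gg'))=\mu(\varphi)$ for all $g'\in G$. Since $0\leq f^g_{\vx}(t)\leq(|t-x_1|+\rho\,\OPT(\vx))^2$, we can define the \emph{symmetrization} of $\N$ by
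\[
\bar f_{\vx}(t)=\mu\bigl(g\mapsto f^g_{\vx}(t)\bigr).
\]
As in~\eqref{eq:lift}, the function $\bar f_{\vx}$ is a parabola. With one facility, the truthfulness constraints $f_{\vx}(x_i)\leq f_{(x'_i,\vx_{-i})}(x_i)$ are linear, so $\bar f$ is a truthful mechanism. The invariance of $\mu$ gives
\begin{equation}\label{eq:equiv}
\bar f_{g(\vx)}(g(t))=s_g^2\,\bar f_{\vx}(t)\qquad\text{for all }g\in G.
\end{equation}

We use two families of profiles. In $P_r(a,b)$, agents $1,\dots,r$ are at $b$ and the others are at $a$. In $Q_r(a,z,b)$, agents $1,\dots,r-1$ are at $b$, agent $r$ is at $z$, and the others are at $a$. Define
\[
W_r=\bar f_{P_r(0,1)}(0)\quad(1\leq r\leq m-1),\qquad w_r=W_r-W_{r-1}\quad(2\leq r\leq m-1).
\]
The proof of the next lemma shows that, on these profiles, $\bar f$ is a weighted SD-lift in which agent $r$ has weight $w_r$.

\begin{lemma}\label{lem:rigid}
For $1\leq r\leq m-1$, we have $\bar f_{P_r(0,1)}(1)=1-W_r$. For $2\leq r\leq m-1$, $a<b$ and $o=(a+b)/2$, we have
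\[
\bar f_{Q_r(a,o,b)}(o)=(1-w_r)\frac{(b-a)^2}{4}.
\]
\end{lemma}

\begin{proof}
We first recall the envelope formula. Let a group of agents report a common location $y$ while the other reports are fixed. Let $q_y$ be the resulting parabola and $c_y$ its center. Truthfulness gives $\psi(y):=q_y(y)=\min_{y'}q_{y'}(y)$. Thus $\psi(y)-y^2$ is concave, with supergradient $-2c_y$ at $y$. It follows that $\psi$ is locally Lipschitz, and that
\begin{equation}\label{eq:env}
\psi'(y)=2(y-c_y)\qquad\text{wherever $\psi$ is differentiable.}
\end{equation}

Let $c$ be the center of $\bar f_{P_r(0,1)}$ and let $H$ be its value at $1$. By~\eqref{eq:equiv}, the right group of $P_r(0,y)$ has squared cost $y^2H$ for $y>0$. Formula~\eqref{eq:env} at $y=1$ gives $H=1-c$. Since $H-W_r=1-2c$, we get $W_r=c$, which proves the first statement.

For $0<z<1$, write $\bar f_{Q_r(0,z,1)}(t)=t^2-2c(z)t+p(z)$, and let $Z(z)$ and $H(z)$ be its values at $t=z$ and $t=1$. The function $Z$ is the squared cost of agent $r$, so it is locally Lipschitz. For $y>z$, the right group of $Q_r(0,z,y)$ has squared cost $y^2H(z/y)$, so $H$ is locally Lipschitz on $(0,1)$ as well. Since $H-Z=(1-z)(1+z-2c)$, the same holds for $c$, and then for $p$.

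At almost every $z$, both $c$ and $p$ are differentiable. At such a point, formula~\eqref{eq:env} for agent $r$ gives
\begin{equation}\label{eq:ode1}
p'=2zc'.
\end{equation}
For the right group at $y=1$, it gives $2H-zH'=2(1-c)$. Substituting $H=1-2c+p$ and~\eqref{eq:ode1}, we obtain
\begin{equation}\label{eq:ode2}
z(1-z)c'=c-p .
\end{equation}
The derivatives $c'$ and $p'$ thus agree almost everywhere with continuous functions. Hence $c$ and $p$ are of class $C^1$, both equations hold on all of $(0,1)$, and $c$ is of class $C^2$. Differentiating~\eqref{eq:ode2} and using~\eqref{eq:ode1} gives $c''=0$. Write $c(z)=\theta+wz$. Then~\eqref{eq:ode2} gives $p(z)=\theta+wz^2$, and so
\[
Z(z)=(1-w)z^2-2\theta z+\theta .
\]
The squared cost of agent $r$ is continuous in its location on all of $\RR$. Since $Q_r(0,0,1)=P_{r-1}(0,1)$ and $Q_r(0,1,1)=P_r(0,1)$, the limits $z\to0$ and $z\to1$ give $\theta=W_{r-1}$ and $1-w-\theta=1-W_r$. Hence $w=w_r$ and $Z(1/2)=(1-w_r)/4$. The second statement follows from~\eqref{eq:equiv}.
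\end{proof}

\subsection{Bounding the weights of a fallback}

We now return to the utilitarian cost. By Lemma~\ref{lem:rigid}, a fallback offers a relative gain of $w_r$ on the squared cost at the midpoint. A two-facility mechanism can match this gain only by shifting its facilities inwards. A shift of $\varepsilon$ is affordable on a given profile, but truthfulness limits the average shift to $O(\varepsilon^2)$.

\begin{lemma}\label{lem:weight}
Let $\M$ be a truthful two-facility mechanism for $m+1$ agents with utilitarian ratio at most $\rho$, where $\rho\geq1$, and let $\N$ be a fallback of $\M$. If $N=\min(r-1,m-r)\geq8\rho$, then the symmetrization of $\N$ satisfies $w_r\leq150\rho^2/N^2$.
\end{lemma}

\begin{proof}
Let $\varepsilon=8\rho/N\leq1$. Fix $a\in[0,1]$ and $b\in[7,8]$, and set $L=b-a$ and $o=(a+b)/2$. For $z\in[2,6]$, let $I(z)$ be the profile $(Q_r(a,z,b),z)$, in which agents $r$ and $m+1$ are both at $z$. Opening facilities at $a$ and $b$ costs at most $8$, and each of these points holds at least $N$ agents. On $I(z)$, the mechanism therefore opens a \emph{left} facility within $\varepsilon$ of $a$ and a \emph{right} facility within $\varepsilon$ of $b$.

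Let $q_{\mathrm L}$ be the left facility on $I(2)$, and write its center as $a+u$. Write the center of the right facility on $I(6)$ as $b-v$. Then $|u|,|v|\leq\varepsilon$. Let $z^*=o+(u-v)/2\in[2.5,5.5]$ be the midpoint of these two centers. We claim that
\begin{equation}\label{eq:midlow}
d\bigl(z^*,\M(I(z^*))\bigr)^2\geq\frac{(L-u-v)^2}{4}-4\varepsilon^2 .
\end{equation}
Let $q$ be the left facility on $I(z^*)$. The function $q-q_{\mathrm L}$ is affine, and is at most $\varepsilon^2$ at $a$. On $I(2)$, the two middle agents are served by $q_{\mathrm L}$, which is at distance at most $3$, whereas the right facility is at distance at least $4$. They cannot gain by both reporting $z^*$, so $q-q_{\mathrm L}$ is nonnegative at $2$. By linear extrapolation,
\[
q(z^*)\geq q_{\mathrm L}(z^*)-\frac{z^*-2}{2-a}\,\varepsilon^2\geq(z^*-a-u)^2-4\varepsilon^2=\frac{(L-u-v)^2}{4}-4\varepsilon^2 .
\]
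The same argument with $I(6)$ applies to the right facility, which proves~\eqref{eq:midlow}.

Let $f$ be the parabola output by $\N$ on $Q_r(a,o,b)$, and let $c$ be its center. Inequality~\eqref{eq:fallback}, followed by the truthfulness of $\N$ for agent $r$, gives
\[
d\bigl(z^*,\M(I(z^*))\bigr)^2\leq f_{Q_r(a,z^*,b)}(z^*)\leq f(z^*)=f(o)+(o-c)(u-v)+\frac{(u-v)^2}{4}.
\]
Combining this with~\eqref{eq:midlow} and $-uv\leq\varepsilon^2$, we obtain
\begin{equation}\label{eq:pointwise}
\frac{L^2}{4}-f(o)\leq u\,(b-c)+v\,(c-a)+5\varepsilon^2 .
\end{equation}

We now average~\eqref{eq:pointwise} over $a$ and $b$. Take an integer $J$ with $\delta=1/J\leq\varepsilon^2$, and let $a_i=i\delta$ and $b_j=8-j\delta$. Fix $b$, and let $u_i$ and $c_i$ be the values of $u$ and $c$ for $a=a_i$. Let $\psi_i\in[0,\varepsilon^2]$ be the squared cost of the left group on the corresponding profile $I(2)$. When this group is at $a_{i+1}$, it cannot gain by reporting $a_i$. Therefore $\psi_{i+1}\leq\psi_i-2\delta u_i+\delta^2$, and summing gives
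\begin{equation}\label{eq:partial}
\delta\sum_{i=0}^{i_0}u_i\leq\frac{\varepsilon^2+\delta}{2}\leq\varepsilon^2\qquad(0\leq i_0<J).
\end{equation}
The center output by $\N$ is nondecreasing in each report, as follows by adding the two truthfulness inequalities between two reports of one agent. When all reports coincide, the center is their common location, since the ratio is finite. Hence $c_i\in[a_i,b]$, and $b-c_i$ is a nonincreasing sequence in $[0,8]$. Summation by parts and~\eqref{eq:partial} yield
\[
\delta\sum_{i=0}^{J-1}u_i\,(b-c_i)\leq8\varepsilon^2 .
\]
Symmetrically, for fixed $a$, the average of $v\,(c-a)$ over $b_0,\dots,b_{J-1}$ is at most $8\varepsilon^2$. Writing $o_{ij}=(a_i+b_j)/2$, we conclude that
\begin{equation}\label{eq:avg}
\frac1{J^2}\sum_{i,j=0}^{J-1}\Bigl(\frac{(b_j-a_i)^2}{4}-f_{Q_r(a_i,o_{ij},b_j)}(o_{ij})\Bigr)\leq21\varepsilon^2 .
\end{equation}

This argument applies to $\M^g$ and its fallback $\N^g$ for every $g\in G$. The sum in~\eqref{eq:avg} is finite, so applying $\mu$ shows that~\eqref{eq:avg} also holds for $\bar f$. By Lemma~\ref{lem:rigid}, each term then equals $w_r(b_j-a_i)^2/4$. Since $b_j-a_i\geq6$, we get $w_r\leq21\varepsilon^2/9\leq150\rho^2/N^2$.
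\end{proof}

It remains to observe that a good fallback must give most of its weight to the agents covered by Lemma~\ref{lem:weight}.

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Consider a truthful mechanism with finite utilitarian ratio $\rho\geq1$, and let $m=n-k+1$. Applying Lemma~\ref{lem:fallback} $k-2$ times gives a truthful two-facility mechanism for $m+1$ agents with ratio at most $\rho$. Let $\N$ be a fallback of it, and let $R=\lfloor m/(4\rho)\rfloor$. We claim that $R\leq387\rho^2$. This is clear if $R<8\rho$, so assume that $R\geq8\rho$.

On $P_R(0,1)$, the optimal cost with one facility is at most $R$, and $m-R$ agents are at $0$. Every conjugate of $\N$ therefore opens its facility within distance $\rho R/(m-R)\leq1/3$ of $0$. Hence $W_R\leq1/9$. The same argument for the agents at $1$ in $P_{m-R}(0,1)$, together with Lemma~\ref{lem:rigid}, gives $1-W_{m-R}\leq1/9$.

For $R<r\leq m-R$, the quantity $\min(r-1,m-r)$ is at least $R$ and takes each value at most twice. By Lemma~\ref{lem:weight},
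\[
\frac79\leq W_{m-R}-W_R=\sum_{r=R+1}^{m-R}w_r\leq300\rho^2\sum_{N\geq R}\frac1{N^2}\leq\frac{300\rho^2}{R-1}.
\]
Thus $R\leq386\rho^2+1$, which proves the claim. Finally, $m<4\rho(R+1)\leq1552\rho^3<(12\rho)^3$.
\end{proof}

\section{Mechanisms for agents in higher dimensions}\label{sec:rd}

In this section, $\II=\RR^d$ and $\OO=\RR^{d+1}$, and the objective is the egalitarian cost.

\subsection{The \emph{Anchored Box} mechanism for two facilities}

The first facility is opened at $x_1$, at height zero. The second one is a lifted box, built from one sweep in each of the $2d$ directions $e\in E=\{\pm e_1,\dots,\pm e_d\}$. Define
\[
B_e=\bigcup_{i=1}^n\bigl[e\cdot x_i,\;e\cdot x_i+\sqrt2\,\|x_i-x_1\|\bigr],
\qquad
C(t)=\frac12\sum_{e\in E}\Phi_{B_e}(e\cdot t).
\]
A report $x$ is \emph{remote} if $C(x)<\|x-x_1\|^2$. If there is a remote report, the mechanism takes the one with the smallest index, say $p$, and opens
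\[
f(t)=\frac12\sum_{e\in E}T_{B_e,\,e\cdot p}(e\cdot t).
\]
This function is nonnegative and its quadratic part is $\|t\|^2$, so it is a parabola.

\begin{proof}[Proof of Theorem~\ref{th:two}]
We first show that, for each $e$, all remote reports project to the same component of $B_e$. Let $x$ and $y$ be remote with $e\cdot x\leq e\cdot y$, and let $\lambda=\sqrt2\,\|x-x_1\|$. Suppose that $e\cdot(y-x)>\lambda$. If $\|y-x_1\|\geq\|x-x_1\|$, then $B_{-e}$ contains an interval of length $\lambda$ that starts at $-e\cdot y$ and ends before $-e\cdot x$. Thus $C(x)\geq\lambda^2/2=\|x-x_1\|^2$, a contradiction. Otherwise, the interval of $x$ in $B_e$ gives $C(y)\geq\lambda^2/2>\|y-x_1\|^2$, again a contradiction. Hence $[e\cdot x,e\cdot y]\subseteq B_e$.

By Lemma~\ref{lem:phi}(c), it follows that
\[
d(t,\M(\vx))^2\geq\min\bigl(\|t-x_1\|^2,\,C(t)\bigr)\qquad\text{for all }t\in\RR^d,
\]
with equality at every report. Agent~$1$ has cost zero and cannot gain. For $i\neq1$, the set $B_e\cap(-\infty,e\cdot x_i)$ is covered by intervals of other agents, which do not depend on the report of $i$. By Lemma~\ref{lem:phi}(b), a lie of agent $i$ cannot decrease the value of $C$ at its true location. This proves truthfulness.

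For the ratio, split the agents into two sets of diameter at most $2\OPT$, the first of which contains agent~$1$. Agents in the first set have cost at most $2\OPT$. In each $B_e$, their intervals lie in a common interval of length $(2+2\sqrt2)\OPT$. If $x$ is in the second set, the intervals of that set meet $(-\infty,e\cdot x]$ only inside $[e\cdot x-2\OPT,e\cdot x]$. By Lemma~\ref{lem:phi}(a), we get $C(x)\leq d\,(4+2\sqrt2)^2\OPT^2$.
\end{proof}

\subsection{The \emph{Closest-pair} mechanism for $k+1$ agents}

Let $\delta$ be the smallest distance between the reports of two different agents. Choose two reports $p$ and $q$ at this distance, breaking ties lexicographically on the locations. The mechanism opens the lifted interval of~\cite{NPS,GKSS} for this pair, whose parabola is
\[
t\mapsto\tfrac12\bigl(\|t-p\|^2+\|t-q\|^2\bigr).
\]
It also opens a facility at height $\delta/\sqrt2$ above each of the $k-1$ other reports. The heights equalize the costs of the agents, a role played by randomization in~\cite{FT16}.

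\begin{proof}[Proof of Theorem~\ref{th:pair}]
Under truthful reports, every agent has a facility at distance $\delta/\sqrt2$. Suppose that an agent located at $x$ lies. All other reports are at distance at least $\delta$ from $x$. The new closest pair contains one of them, so its facility is at squared distance at least $\delta^2/2$ from $x$. A facility above the report of another agent is at distance at least $\delta$ from $x$. If the liar is not in the new closest pair, the distance within this pair is at least $\delta$, so the facility above the liar's report has height at least $\delta/\sqrt2$. The mechanism is therefore truthful. In any solution two agents share a facility, so $\OPT\geq\delta/2$ and the ratio is at most $\sqrt2$.

For the lower bound, consider a truthful mechanism for $n>k$ agents with finite egalitarian ratio $\rho$, and restrict it to a line as in Section~\ref{sec:lb}. Applying Lemma~\ref{lem:fallback} $k-1$ times gives a truthful single-facility mechanism for at least two agents with ratio at most $\rho$. On $P_1(0,1)$ the optimum is $1/2$, so every conjugate of this mechanism has squared cost at most $\rho^2/4$ at both $0$ and $1$. The same then holds for its symmetrization. By Lemma~\ref{lem:rigid}, these two squared costs are $W_1$ and $1-W_1$. Hence $1\leq\rho^2/2$, that is, $\rho\geq\sqrt2$.
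\end{proof}

\end{document}
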